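\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[A nonstable thin-tall $C^*$-algebra]{A short construction of a nonstable thin-tall $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ghasemi and Koszmider that there is a nonstable scattered $C^*$-subalgebra of $\B(\ell_2)$ whose proper ideals are all stable and form a well-ordered chain with successive quotients $\K(\ell_2)$. The chain has the least possible length, $\omega_1$. The algebra is generated by matrix units chosen in one recursion. Stability of the proper ideals is read off from these matrix units. The whole algebra is not stable because each of its multipliers is a scalar in all but countably many irreducible representations. No permanence theorem for stability or approximate finiteness, no structure theory of scattered algebras and no almost disjoint family is used.
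\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and goals}
A $C^*$-algebra $\A$ is stable if $\A\cong\A\otimes\K(\ell_2)$. Hjelmborg and R{\o}rdam \cite{hr} proved that stability passes to limits of sequences of $\sigma$-unital algebras, and R{\o}rdam asked whether every (separable) $C^*$-algebra has a greatest stable ideal (Question 6.5 of \cite{rordam}). The main result of the paper \cite{cb} of Ghasemi and Koszmider, stated in its abstract and in its Theorem 7.7, shows that the first fact fails for uncountable chains and that the question has a negative answer for nonseparable algebras. Our goal is a short proof of that result, in the following sharp form.

\begin{theorem}[\cite{cb, thin-tall}]\label{main}
There is a $C^*$-algebra $\A\subseteq\B(\ell_2)$ with a continuous increasing sequence of ideals $(\I_\alpha)_{\alpha\leq\omega_1}$, where $\I_0=\{0\}$ and $\I_{\omega_1}=\A$, such that:
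\begin{enumerate}
\item $\I_{\alpha+1}/\I_\alpha\cong\K(\ell_2)$ for every $\alpha<\omega_1$.
\item Every ideal of $\A$ is some $\I_\alpha$, so every nonzero ideal is essential.
\item $\A$ is of type I, scattered and fully noncommutative, and $(\I_\alpha)_{\alpha\leq\omega_1}$ is its Cantor-Bendixson sequence.
\item $\I_\alpha$ is separable (so $\sigma$-unital) and stable for every $\alpha<\omega_1$.
\item $\I_\alpha$ is AF for every $\alpha\leq\omega_1$.
\item $\A$ is not stable.
\end{enumerate}
In particular, no ideal of $\A$ is maximal among the stable ideals.
\end{theorem}

\subsection{Earlier proofs and the present one}
In \cite{cb} a stable algebra is repeatedly replaced by the stabilization of its unitization. A cardinality bound shows that stability is lost at some unspecified ordinal $\lambda\leq\mathfrak c^+$, and the theorem of \cite{hr} shows that $\lambda$ has uncountable cofinality. The ideals are identified through the theory of Cantor-Bendixson derivatives and their behaviour under tensor products. Approximation by finite-dimensional subalgebras comes from the extension theorem for AF algebras. The sequel \cite{thin-tall} obtains $\lambda=\omega_1$. It starts from a special Luzin almost disjoint family \cite{ghk}, turns it into a system of almost matrix units, and builds the algebra around that system.

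We work instead in a product of $\omega_1$ copies of $\B(\ell_2)$, whose coordinates will be the irreducible representations. At each stage $\delta<\omega_1$, successor or limit, we add matrix units $e^\delta_{ij}$ that sum to the identity on what has been built so far. This makes $\I_\delta$ stable. We also let $e^\delta_{00}$ fix each basis vector in all but finitely many earlier coordinates. This costs one extra requirement in the recursion, and nonstability follows from it in a few lines.

Several ideas are borrowed. The pattern of the recursion goes back to Juh\'asz and Weiss \cite{jw}, and the description of the levels by matrix units appears in \cite{cb, thin-tall}. Moving a projection to an equivalent orthogonal one is the mechanism of \cite{hr}. The ``all but finitely many'' condition is of the kind used in the gaps of Hausdorff and Luzin (see \cite{hausdorff}). Simon and Weese \cite{sw} used Luzin's idea to keep a thin-tall space from splitting, and \cite{thin-tall} follows them. Nonstability is deduced from a shortage of multipliers in \cite{psi}. What we add is condition (d) of Proposition \ref{units}, the single recursion that secures it, and its use in Lemma \ref{multipliers}.

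Section 2 contains the recursion, Section 3 describes the ideals, and Section 4 proves nonstability and completes the proof. These sections use only textbook facts (see \cite{murphy}). Section 5 is not needed for Theorem \ref{main}. It records a brief proof of the characterizations of scattered algebras collected in Theorem 1.4 of \cite{cb}.

\subsection{Notation and terminology}
Ideals of $C^*$-algebras are closed and two-sided. A sequence of ideals is continuous if each limit term is the closure of the union of the earlier terms. A $C^*$-algebra is AF if it has a directed family of finite-dimensional $*$-subalgebras with dense union.

A nonzero projection $p\in\A$ is minimal if $p\A p=\C p$, and $\A$ is scattered if each of its nonzero $C^*$-subalgebras has a minimal projection. The Cantor-Bendixson sequence is the continuous sequence starting at $\{0\}$ in which $\I_{\alpha+1}/\I_\alpha$ is generated by the minimal projections of $\A/\I_\alpha$. A scattered algebra is fully noncommutative if each of these quotients is elementary, i.e., of the form $\K(\HH)$.

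We write $\N=\{0,1,\dots\}$, $(\xi_m)_{m\in\N}$ for the standard basis of $\ell_2$, and $E_{ij}$ for the standard matrix units of $\K(\ell_2)$. Let $\mathcal P$ be the $C^*$-algebra of all bounded families $x=(x(\alpha))_{\alpha<\omega_1}$ in $\B(\ell_2)$. A system of matrix units is a family $(e_{ij})_{i,j\in\N}$ of nonzero elements such that $e_{ij}^*=e_{ji}$, $e_{ij}e_{jl}=e_{il}$ and $e_{ij}e_{kl}=0$ for $j\neq k$.

\section{A sequence of systems of matrix units}

Given systems of matrix units $(e^\delta_{ij})_{i,j\in\N}$ in $\mathcal P$, indexed by ordinals, we put
$$\RR_\delta=\operatorname{span}\{e^\alpha_{ij}:\alpha<\delta,\ i,j\in\N\},
\qquad u^\delta_k=\sum_{i<k}e^\delta_{ii}.$$
No closure is taken in $\RR_\delta$.

\begin{proposition}\label{units}
There are systems of matrix units $(e^\delta_{ij})_{i,j\in\N}$ in $\mathcal P$, for $\delta<\omega_1$, such that:
\begin{enumerate}
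\item[(a)] $e^\delta_{ij}(\delta)=E_{ij}$, and $e^\delta_{ij}(\alpha)=0$ for $\alpha>\delta$.
\item[(b)] If $r\in\RR_\delta$, then $e^\delta_{ij}r\in\RR_\delta$ for all $i,j$, and $u^\delta_kr=r$ for all large $k$.
\item[(c)] $\|e^\delta_{00}(\alpha)+r(\alpha)\|\geq1$ for all $\alpha\leq\delta$ and $r\in\RR_\delta$.
\item[(d)] For each $m\in\N$ we have $e^\delta_{00}(\alpha)\xi_m=\xi_m$ for all but finitely many $\alpha<\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\delta=0$ the system is defined by (a). Suppose that $\delta>0$ and that the earlier systems have been chosen. By (b), $\RR_\delta$ is a $*$-algebra, and for $\beta<\delta$ each $r\in\RR_{\beta+1}$ satisfies $u^\beta_kr=r$ for all large $k$. List the elements $e^\alpha_{ij}$ with $\alpha<\delta$ as $r_1,r_2,\dots$.

We choose partial isometries $v_{ni}\in\RR_\delta$, for $n,i\in\N$, such that the projections $q_{ni}=v_{ni}v_{ni}^*$ are pairwise orthogonal and $v_{ni}^*v_{ni}=q_{n0}$. The element $v_{ni}$ is chosen at step $t=2^n(2i+1)$. Let $q$ be the sum of the range projections chosen before step $t$, and pick $\beta<\delta$ with $q,r_1,\dots,r_t\in\RR_{\beta+1}$. For all large $k$ the projection $u=u^\beta_k$ satisfies
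\begin{equation}\label{room}
uq=q,\qquad ur_s=r_s\quad(s\leq t),\qquad
u(\alpha)\xi_m=\xi_m\quad(\alpha\leq\beta,\ m\leq t).
\end{equation}
Indeed, by (d) for $\beta$, the last equality holds already with $k=1$ for all but finitely many of the pairs $(\alpha,m)$. For each remaining pair it follows from $ue^\alpha_{mm}=e^\alpha_{mm}$. Fix such a $k\geq1$ and put
$$v_{n0}=u^\beta_{k+1}-q\quad\text{if }i=0,\qquad\qquad
v_{ni}=\Big(\sum_{j<k}e^\beta_{k+j,\,j}\Big)q_{n0}\quad\text{if }i>0.$$
In the first case $v_{n0}=q_{n0}$ is a projection orthogonal to $q$, and $q_{n0}\geq e^\beta_{kk}$. In the second case $q_{n0}\leq q\leq u$, and the sum in parentheses is a partial isometry from $u$ to $u^\beta_{2k}-u$. So $v_{ni}^*v_{ni}=q_{n0}$, and $q_{ni}$ is orthogonal to $u$, hence to $q$. This completes step $t$.

After a step $t$ with $i=0$, the range projections chosen so far add up to $u^\beta_{k+1}$, which is a left unit for $r_1,\dots,r_t$. There are infinitely many such steps, so
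\begin{equation}\label{exhaust}
\text{each }r\in\RR_\delta\text{ satisfies }qr=r\text{ for some finite sum }q\text{ of distinct }q_{ni}.
\end{equation}
In particular $v_{ni}^*r=0$ for all but finitely many pairs $(n,i)$. Define $e^\delta_{ij}(\alpha)$ by (a) for $\alpha\geq\delta$, and by the strongly convergent sum
$$e^\delta_{ij}(\alpha)=\sum_{n\in\N}(v_{ni}v_{nj}^*)(\alpha)\qquad\text{for }\alpha<\delta.$$
These are matrix units, because $v_{ni}^*v_{n'i'}$ is $q_{n0}$ if $(n,i)=(n',i')$ and is $0$ otherwise. It remains to check (b)--(d).

(b) The sum $e^\delta_{ij}r=\sum_nv_{ni}v_{nj}^*r$ is finite, so it lies in $\RR_\delta$. For large $k$ the projection $u^\delta_k$ dominates the $q$ of \eqref{exhaust}, so $u^\delta_kr=r$.

(c) The case $\alpha=\delta$ is clear, so let $\alpha<\delta$. Take $n$ so large that $q_{n0}r=0$ and $e^\alpha_{00}$ is among $r_1,\dots,r_{2^n}$. The numbers $\beta,k$ of step $2^n$ then satisfy $\beta\geq\alpha$ and
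$$q_{n0}(e^\delta_{00}+r)=q_{n0}\geq e^\beta_{kk}.$$
By (c) for $\beta$ we have $e^\beta_{00}(\alpha)\neq0$, hence $e^\beta_{kk}(\alpha)\neq0$. Thus $\|q_{n0}(\alpha)\|=1$, which gives (c).

(d) Fix $m$. By \eqref{exhaust} for $r=e^\alpha_{mm}$ we have $\sum_{n,i}q_{ni}(\alpha)\xi_m=\xi_m$ for each $\alpha<\delta$. So it suffices to show that, outside a finite set of $\alpha$, all the vectors $q_{ni}(\alpha)\xi_m$ with $i>0$ vanish. Consider such a $q_{ni}$, chosen at step $t$ using $\beta$ and $u$. It vanishes at the coordinates above $\beta$ and is orthogonal to $u\geq e^\beta_{00}$. If $t\geq m$, then $q_{ni}(\alpha)\xi_m=0$ for all $\alpha$, by \eqref{room}. For each of the finitely many steps $t<m$ the same holds for all but finitely many $\alpha$, by (d) for $\beta$.
\end{proof}

\section{The ideals generated by the matrix units}

Fix systems as in Proposition \ref{units}; the letters (a)--(d) refer to that proposition. Put
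$$\I_\delta=\overline{\RR_\delta}\quad(\delta\leq\omega_1),\qquad\A=\I_{\omega_1},$$
and let $\pi_\alpha:\A\to\B(\ell_2)$ be evaluation at $\alpha$.

By (a), a nonzero element of the $*$-algebra $\RR_{\omega_1}$ is nonzero at the largest ordinal occurring in its expansion. So $\RR_\delta$ consists exactly of those elements of $\RR_{\omega_1}$ which vanish at all $\alpha\geq\delta$. It follows that $(\I_\delta)_{\delta\leq\omega_1}$ is a continuous increasing sequence of ideals of $\A$. The sum of an ideal and a $C^*$-subalgebra is closed, so for $\delta<\omega_1$ we have
\begin{equation}\label{split}
\I_{\delta+1}=\K_\delta+\I_\delta,\quad\text{where}\quad
\K_\delta=\overline{\operatorname{span}}\{e^\delta_{ij}:i,j\in\N\}\cong\K(\ell_2).
\end{equation}
In particular $\pi_\delta[\I_{\delta+1}]=\K(\ell_2)$.

\begin{lemma}\label{stable}
$\I_\delta$ is separable and stable for $\delta<\omega_1$, and AF for $\delta\leq\omega_1$.
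\end{lemma}

\begin{proof}
Let $\delta<\omega_1$. Separability is clear. Write $e_{ij}=e^\delta_{ij}$ and $\B=e_{00}\I_\delta e_{00}$. The formula $b\otimes E_{ij}\mapsto e_{i0}be_{0j}$ defines compatible isomorphisms of $\B\otimes M_k(\C)$ onto $u^\delta_k\I_\delta u^\delta_k$. By (b) the union of these corners is dense in $\I_\delta$. Hence $\I_\delta\cong\B\otimes\K(\ell_2)$, which is stable.

For the last assertion we show by induction on $\delta\leq\omega_1$ that each finite subset of $\RR_\delta$ generates a finite-dimensional $*$-algebra. Only the successor step needs an argument. Let $F\subseteq\RR_{\delta+1}$ be finite, and take $k$ with $u^\delta_kxu^\delta_k=x$ for $x\in F$. The entries $e_{0i}xe_{j0}$, for $x\in F$ and $i,j<k$, lie in $\C e_{00}+e_{00}\RR_\delta e_{00}$. By the inductive hypothesis they lie in $\C e_{00}+\D$ for a finite-dimensional $*$-subalgebra $\D$ of $e_{00}\RR_\delta e_{00}$. So $F$ is contained in a copy of $M_k(\C e_{00}+\D)$ inside $\RR_{\delta+1}$.
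\end{proof}

\begin{lemma}\label{ideals}
$\ker\pi_\alpha=\I_\alpha$ for each $\alpha<\omega_1$, and $\A$ has no other proper ideals.
\end{lemma}

\begin{proof}
Clearly $\I_\alpha\subseteq\ker\pi_\alpha$. We show by induction on $\delta\in[\alpha,\omega_1]$ that the map induced by $\pi_\alpha$ on $\I_\delta/\I_\alpha$ is injective. Injective $*$-homomorphisms are isometric, so this passes to limit ordinals. Suppose that $x\in\I_{\delta+1}\setminus\I_\delta$ and $x(\alpha)=0$. By \eqref{split}, a scalar multiple of some $e^\delta_{0i}xe^\delta_{j0}$ has the form $e^\delta_{00}+b$ with $b\in\I_\delta$. This element vanishes at $\alpha$, which contradicts (c), since (c) extends to $\I_\delta$ by continuity. This proves the successor step.

Now let $\J$ be a proper ideal and let $\alpha$ be least with $\I_{\alpha+1}\not\subseteq\J$. Then $\ker\pi_\alpha=\I_\alpha\subseteq\J$. If $\J\neq\I_\alpha$, then $\pi_\alpha[\J]$ is a nonzero ideal of $\pi_\alpha[\A]\supseteq\K(\ell_2)$, so it contains $\K(\ell_2)=\pi_\alpha[\I_{\alpha+1}]$. This gives $\I_{\alpha+1}\subseteq\J$, a contradiction.
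\end{proof}

The next lemma is standard.

\begin{lemma}\label{scattered}
Suppose that a $C^*$-algebra has a continuous increasing sequence of ideals $(\J_\gamma)$, running from $\{0\}$ to the whole algebra, such that each $\J_{\gamma+1}/\J_\gamma$ embeds in some $\K(\HH)$. Then the algebra is scattered.
\end{lemma}

\begin{proof}
Let $\B$ be a nonzero $C^*$-subalgebra and let $\delta$ be least with $\B\cap\J_\delta\neq\{0\}$. For $\gamma<\delta$ the quotient map by $\J_\gamma$ is isometric on $\B$, so $\delta$ is not a limit ordinal. Hence $\B\cap\J_\delta$ embeds in some $\K(\HH)$, and so it has a minimal projection $p$. Then $p\B p=p(\B\cap\J_\delta)p=\C p$.
\end{proof}

\section{Multipliers and nonstability}

Each $\pi_\alpha$ is nondegenerate, so it extends to the multiplier algebra of $\A$. We write $f(\alpha)$ for the image of a multiplier $f$.

\begin{lemma}\label{multipliers}
Suppose that $f$ is a multiplier of $\A$. Then $f(\alpha)$ is a scalar for all but countably many $\alpha<\omega_1$.
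\end{lemma}

\begin{proof}
A nonscalar operator $T$ satisfies $\langle T\zeta,\eta\rangle\neq0$ for one of the countably many orthogonal pairs $(\zeta,\eta)=(\xi_m,\xi_l)$ or $(\xi_m+\xi_l,\xi_m-\xi_l)$, where $m\neq l$. So if the lemma fails, there are such a pair, an $\varepsilon>0$ and countable ordinals $\alpha_0<\alpha_1<\dots$ with
$$|\langle f(\alpha_n)\zeta,\eta\rangle|>\varepsilon\qquad(n\in\N).$$
Let $\delta=\sup_n\alpha_n$ and $p=e^\delta_{00}$. As $pfp\in p\I_{\delta+1}p$, by \eqref{split} we have $pfp=cp+b$ with $c\in\C$ and $b\in\I_\delta$. Every element of $\RR_\delta$ vanishes at $\alpha_n$ for large $n$, so $\|b(\alpha_n)\|\to0$. By (d), $p(\alpha_n)$ fixes $\zeta$ and $\eta$ for large $n$. For such $n$,
$$\langle f(\alpha_n)\zeta,\eta\rangle
=\langle(pfp)(\alpha_n)\zeta,\eta\rangle
=c\langle\zeta,\eta\rangle+\langle b(\alpha_n)\zeta,\eta\rangle
=\langle b(\alpha_n)\zeta,\eta\rangle\longrightarrow0,$$
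a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ideals}, $\pi_0$ is faithful, so it realizes $\A$ in $\B(\ell_2)$. The same lemma gives (2), and it identifies $\A/\I_\alpha$ with a subalgebra of $\B(\ell_2)$ in such a way that $\I_{\alpha+1}/\I_\alpha$ becomes $\K(\ell_2)$. This proves (1) and shows that $\A$ is of type I. The minimal projections of an algebra lying between $\K(\ell_2)$ and $\B(\ell_2)$ are exactly the projections of rank one. Together with Lemma \ref{scattered} this gives (3). Items (4) and (5) are Lemma \ref{stable}.

For (6), suppose that $\A\cong\A\otimes\K(\ell_2)$, and let $f$ be the multiplier corresponding to $1\otimes E_{01}$. The set $f\A$ generates $\A$ as an ideal, so $f(\alpha)\neq0$ for every $\alpha$. But $f(\alpha)^2=0$. Thus no $f(\alpha)$ is a scalar, contrary to Lemma \ref{multipliers}.

Finally, the stable ideals of $\A$ are exactly the $\I_\alpha$ with $\alpha<\omega_1$, and none of these is maximal among them.
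\end{proof}

\section{Equivalent conditions for being scattered}

Scattered $C^*$-algebras have several definitions in the literature. For completeness we show that they agree; no novelty is claimed for this argument.

\begin{theorem}[\cite{cb, jensen1, jensen2, wojtaszczyk}]
Suppose that $\B$ is a $C^*$-algebra. The following are equivalent:
\begin{enumerate}
\item Each nonzero quotient of $\B$ has a minimal projection.
\item The Cantor-Bendixson sequence of $\B$ consists of ideals and reaches $\B$.
\item Some continuous increasing sequence of ideals from $\{0\}$ to $\B$ has elementary successive quotients.
\item $\B$ is scattered.
\item $C_0((0,1])$ does not embed in $\B$.
\item Each self-adjoint element of $\B$ has countable spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p$ is a minimal projection of a $C^*$-algebra $\D$, then $\D p$ is a Hilbert space with $y^*x=\langle x,y\rangle p$. For an orthonormal basis $(x_i)$, the elements $x_ix_j^*$ are matrix units which densely span the ideal generated by $p$. So this ideal is elementary, and it is generated by minimal projections of $\D$. Distinct elementary ideals are orthogonal. Hence the minimal projections of $\D$ generate an ideal which is a direct sum of elementary ideals, and which therefore embeds in some $\K(\HH)$. Now (1) implies (2) and (3) by transfinite recursion, and each of these implies (4) by Lemma \ref{scattered}.

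(4) $\Rightarrow$ (5) holds because $C_0((0,1])$ has no nonzero projections.

(5) $\Rightarrow$ (6) If $h=h^*$ has uncountable spectrum, then the spectrum contains a Cantor set missing $0$. By the Tietze theorem some continuous $g:\mathbb R\to[0,1]$ with $g(0)=0$ maps this Cantor set onto $[0,1]$. Then $g(h)$ generates a copy of $C_0((0,1])$.

(6) $\Rightarrow$ (1) A nonzero quotient $\D$ also satisfies (6). The spectrum of a nonzero self-adjoint element of $\D$ has a nonzero isolated point, so $\D$ has a nonzero projection. If a nonzero projection $p$ is not minimal, then $p\D p$ has a self-adjoint element whose spectrum in $p\D p$ is disconnected. So $p$ is a sum of two nonzero orthogonal projections. If $\D$ had no minimal projection, repeated splitting would produce a copy of $C(\{0,1\}^\N)$ in $\D$, contradicting (6).
\end{proof}

\end{document}
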